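\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thepart}{\Alph{part}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\G}{\mathcal G}
\newcommand{\Sclass}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Short proofs for $\varepsilon$-packings and Schwartz Gabor windows]
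{Short proofs of the tiling--$\varepsilon$-packing theorem and of the
criterion for Schwartz-class Gabor windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caragea, Kolountzakis, and Pfander determined when one lattice has a
fundamental domain with a neighborhood that packs with a second lattice, and
when a time--frequency lattice carries a Gabor frame whose window lies in the
Schwartz class or in the Feichtinger algebra.  We give short proofs of both
theorems in full generality.  For commensurable lattices the domain comes
from a greedy placement of boxes in general position.  For incommensurable
lattices it is written down using two nearly equal characters.  The same
device produces Schwartz windows on all symplectically irrational lattices of
covolume less than one, a result previously obtained through the structure
theory of noncommutative tori.
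\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

If one lattice has smaller covolume than another, then some bounded set tiles
with the first and packs with the second.  One may ask for more, namely that
the packed copies stay a positive distance apart.  Volume alone does not
decide whether this is possible.

The same happens for Gabor frames.  Every time--frequency lattice of covolume
less than one carries a frame, but on some of these lattices no frame window
is well localized.  The two phenomena are linked, because a gap between packed
copies leaves room to smooth the indicator function of the tile.

Caragea, Kolountzakis, and Pfander~\cite{CKP} gave exact criteria for both
problems.  We reprove their two criteria by shorter and more elementary
arguments.  No result of~\cite{CKP} is assumed, and neither is any earlier
existence theorem for tiles or windows.

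\medskip

All lattices have full rank.  A set $E\subset\R^d$ \emph{covers} with a
lattice $L$ if $E+L=\R^d$.  It \emph{packs} with $L$ if no two distinct points
of $E$ are congruent modulo $L$, and it is a \emph{fundamental domain} if it
does both.  We write $\covol(L)$ for the covolume, $L^*$ for the dual lattice,
$B_r$ for the open Euclidean ball of radius $r$ about $0$, and
$e(\theta)=e^{2\pi i\theta}$.

\subsection{Tilings and $\varepsilon$-packings}

\begin{theorem}[\cite{CKP}]\label{thm:geometric}
For lattices $T,P\subset\R^d$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ has a bounded Borel fundamental domain $\Omega$ such that
$\Omega+B_\eps$ packs with $P$ for some $\eps>0$.
\item One has
\begin{equation}\label{eq:TeP}
 \covol(T)<\covol(P),\quad\text{and}\quad
 [T+P:P]\ge[T+P:T]+d\ \text{ if $T+P$ is discrete.}
 \tag{$\mathrm{T}\epsilon\mathrm{P}$}
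\end{equation}
\end{enumerate}
In that case $\Omega$ can be taken to be a union of finitely many translates
of one half-open parallelepiped.
\end{theorem}

In the discrete case our proof rests on one count.  Put $m=[T+P:T]$ and
$n=[T+P:P]$, and build the tile piece by piece.  A point that is not yet
covered can be placed in $n$ positions modulo $P$.  At most $m-1$ of them are
taken by interiors of earlier boxes, and at most $d$ by their boundaries.  So
a position is free whenever $n\ge m+d$.  For example, if $T=7\Z\times\Z$ and
$P=3\Z\times3\Z$, at most $6+2$ of the $9$ positions are ever taken.

\subsection{The sharp amalgam Balian--Low theorem}

For $(x,\xi)\in\R^{2d}$ let $\pi(x,\xi)f(y)=e(\xi\cdot y)f(y-x)$, and let
$\sigma((x,\xi),(y,\eta))=\eta\cdot x-\xi\cdot y$.  Given a lattice
$\Lambda\subset\R^{2d}$, the system
$\G(g,\Lambda)=(\pi(\lambda)g)_{\lambda\in\Lambda}$ is a \emph{frame} if
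$\sum_\lambda|\ip f{\pi(\lambda)g}|^2$ lies between two fixed positive
multiples of $\norm f_2^2$ for all $f\in L^2(\R^d)$.  It is \emph{Parseval} if
the sum equals $\norm f_2^2$.  The adjoint lattice is
\[
 \Lambda^\circ=\{z\in\R^{2d}:\sigma(z,\Lambda)\subset\Z\}.
\]
We say that $\Lambda$ is \emph{symplectically rational} if
$\nu(\Lambda)=[\Lambda:\Lambda\cap\Lambda^\circ]^{1/2}$ is finite, and
\emph{symplectically irrational} otherwise.  The Feichtinger algebra
$S_0(\R^d)$ consists of those $g\in L^2(\R^d)$ for which
$z\mapsto\ip g{\pi(z)g_0}$ is integrable, where $g_0$ is a Gaussian.  It
contains the Schwartz class $\Sclass(\R^d)$.

\begin{theorem}[\cite{CKP}]\label{thm:gabor}
For a lattice $\Lambda\subset\R^{2d}$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\G(g,\Lambda)$ is a frame for some $g\in\Sclass(\R^d)$.
\item $\G(g,\Lambda)$ is a frame for some $g\in S_0(\R^d)$.
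\item One has
\begin{equation}\label{eq:SG}
 \covol(\Lambda)<1,\quad\text{and}\quad
 \nu(\Lambda)\ge\nu(\Lambda^\circ)+d\ \text{ if $\Lambda$ is
 symplectically rational.}
 \tag{$\mathrm{SG}$}
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Windows with compact support}

As in~\cite{CKP}, the geometric theorem yields compactly supported windows on
separable lattices.

\begin{corollary}\label{cor:compact}
If $(T,P)$ satisfies~\eqref{eq:TeP}, then $\G(g,T\times P^*)$ is a Parseval
frame for some nonnegative $g\in C_c^\infty(\R^d)$ whose support packs
with~$P$.
\end{corollary}

The finite-uncertainty and multiwindow theorems of~\cite{CKP} are not treated
here.

\subsection*{Outline of the paper}
Section~\ref{sec:literature} describes earlier proofs and the sources of the
ideas we use.  Part~A proves Theorem~\ref{thm:geometric}; it is elementary
apart from Lebesgue's covering theorem, which enters only in the necessity.
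Part~B proves Theorem~\ref{thm:gabor} from Part~A, the standard facts listed
in Section~\ref{sec:prelim}, the skew Smith normal form, and the basic
properties of Chern classes.  The new arguments are those of
Sections~\ref{sec:commensurable}, \ref{sec:incommensurable},
and~\ref{sec:irrational}.

\section{Earlier results and relation to the literature}\label{sec:literature}

\subsection{Lattice tilings and packings}

Han and Wang~\cite{HW} found measurable sets that tile with one lattice and
pack with another.  Bounded polyhedral sets were obtained by Grepstad and
Kolountzakis~\cite{GK} for equal covolumes and by Grepstad, Kolountzakis, and
Spyridakis~\cite{GKS} for unequal ones.  Like these authors, we cut a tile
into pieces and move each piece by a vector of $T$.

The sufficiency proof in~\cite{CKP} introduces a polyhedral complex of
``soft configurations'', shows that it is highly connected, and builds an
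equivariant map into it skeleton by skeleton.  The incommensurable case is
split further according to the structure of $\overline{T+P}$.  None of these
steps is needed below.  A separate paper on the geometric theorem is announced
in~\cite{CP}; our comparison is with~\cite{CKP}.

Putting boundaries in general position and then enlarging a set one small
patch at a time is a known technique in topological dynamics.  It appears in
the tower lemma of Bonatti and Crovisier~\cite{BC} and in Gutman's
construction of markers~\cite[Section~6]{Gutman}.
Section~\ref{sec:commensurable} applies it with a count that loses nothing.
The necessity argument of Section~\ref{sec:necessity} is the one
in~\cite{CKP}.

\subsection{Regular Gabor windows}

On irrational lattices, regular windows were obtained by Jakobsen and
Luef~\cite{JL} from Rieffel's theory of projective modules over noncommutative
tori~\cite{Rieffel}.  Enstad, Thiel, and Vilalta~\cite{ETV} proved
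(c)$\Rightarrow$(a) of Theorem~\ref{thm:gabor} for all lattices by comparison
of projections in $C^*$-algebras.  In the irrational case they use the
approximate divisibility theorem of Blackadar, Kumjian, and
R\o rdam~\cite{BKR}.  Both~\cite{CKP} and the later paper of Caragea and
Pfander~\cite{CP} construct windows in the rational case and quote~\cite{ETV}
in the irrational case.

Section~\ref{sec:irrational} replaces that quotation by a direct construction.
Two ideas behind it come from operator algebras.  One is the use of lattice
shifts that almost commute with everything in sight, as in~\cite{BKR}.  The
other is to solve a problem with multiplicities first and then divide, as
in~\cite{Rordam}.  No theorem from that theory is used.

The remaining steps of Part~B are condensed versions of known arguments.  The
passage from sets to windows is the painless construction of~\cite{DGM}, used
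in this setting in~\cite{PRW,CKP}.  The necessity of $\covol(\Lambda)<1$ is
due to Feichtinger and Kaiblinger~\cite{FK}; we include a proof by a standard
averaging argument.  The necessity of the index gap uses a Zibulski--Zeevi
matrix~\cite{ZZ} and the Chern class computation of de Dios Pont, Liehr, and
Taylor~\cite{DLT}.  They treated matrices with one column, and~\cite{CKP}
reduces the general case to theirs by adding variables.  We apply the Whitney
formula to all columns at once.

\part{Tilings and $\varepsilon$-packings}

\section{Compact sets in place of fundamental domains}\label{sec:compact}

The first lemma removes $\eps$, and the requirement of an exact tiling, from
the problem.

\begin{lemma}\label{lem:compact}
Statement \textup{(a)} of Theorem~\ref{thm:geometric} holds if and only if
some compact set $K$ covers with $T$ and packs with $P$.  In that case
$\Omega$ can be chosen as in the last sentence of the theorem.
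\end{lemma}

\begin{proof}
Given $\Omega$, take $K=\overline\Omega$.  Conversely, let $K$ be given.  The
compact set $K-K$ misses the closed set $P\setminus\{0\}$, so $K+B_{2\eps}$
packs with $P$ for some $\eps>0$.  Let $\Pi$ be a half-open fundamental
parallelepiped of $T$, and choose an integer $s\ge1$ such that $\Pi/s$ has
diameter less than $\eps$.  The cells $(\Pi+t)/s$, $t\in T$, partition $\R^d$
and fall into $s^d$ classes under translation by $T$.  Since $K$ covers with
$T$, each class contains a cell that meets $K$.  Choose one such cell from
each class.  Their union $\Omega$ is a fundamental domain of $T$ contained in
$K+B_\eps$.
\end{proof}

The following two observations will be used in both parts.

\begin{lemma}\label{lem:elementary}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For lattices $L,L'$ in a Euclidean space, the following are equivalent:
$L+L'$ is discrete; $[L:L\cap L']<\infty$; $qL\subset L'$ for some integer
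$q\ge1$; $L^*+L'^*$ is discrete.  If they fail, then $L+L'$ and $L^*+L'^*$
contain arbitrarily short nonzero vectors.
\item If a set $D$ meets every open ball of radius $\rho$ and $\ell$ is a
nonzero linear functional, then every real number is within $\rho\norm\ell$ of
a point of $\ell(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $L+L'$ is discrete, it is a lattice, so
$q=[L+L':L']=[L:L\cap L']$ is finite.  A finite index $q$ gives
$qL\subset L'$, which in turn gives $L+L'\subset q^{-1}L'$.  Moreover,
$qL\subset L'$ is equivalent to $qL'^*\subset L^*$.  Finally, a subgroup in
which $0$ is isolated is discrete.

(ii) Given $\theta$, solve $\ell(y)=\theta$ and take a point of $D$ within
$\rho$ of $y$.
\end{proof}

\section{Sufficiency for commensurable lattices}\label{sec:commensurable}

Suppose that $T+P$ is discrete and that \eqref{eq:TeP} holds.  The condition
in Lemma~\ref{lem:compact} is invariant under invertible linear maps, so we
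may assume that $T+P=\Z^d$.  Put $m=[\Z^d:T]$ and $n=[\Z^d:P]$, so that
$n\ge m+d$.  Since $T+P=\Z^d$, we can fix a set $S\subset T$ of $n$
representatives of $\Z^d/P$.

A \emph{box} is a product of $d$ open intervals, its \emph{sides}, each of
length less than $1/4$.  To a finite list $(U_1,t_1),\dots,(U_r,t_r)$ of boxes
$U_j$ and vectors $t_j\in S$ we attach the sets
\[
 W_j=(U_1\cup\dots\cup U_j)+T,\qquad
 A_j=\overline{U_j}\setminus W_{j-1},\qquad
 K=\bigcup_{j=1}^r(A_j+t_j),
\]
where $W_0=\varnothing$.  The sets $W_j$ are open and $K$ is compact.  Also
\begin{equation}\label{eq:covered}
 K+T\supset W_r,
\end{equation}
because $W_j\setminus W_{j-1}\subset A_j+T$.

\begin{definition}
The list is \emph{admissible} if $K$ packs with $P$ and the boxes are in
general position.  The latter means that, for every coordinate $i$ and all
$j\ne j'$, no endpoint of the $i$th side of $U_j$ is congruent modulo $1$ to
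an endpoint of the $i$th side of $U_{j'}$.
\end{definition}

\begin{lemma}[A free position]\label{lem:free}
If the list is admissible and $x\notin W_r$, then $x+t\notin K+P$ for some
$t\in S$.
\end{lemma}

\begin{proof}
Each $A_j$ contains at most one point of $x+\Z^d$.  Call it $a_j$ when it
exists.  The points of $K$ in $x+\Z^d$ are the points $a_j+t_j$, and we count
them in two groups.

If $a_j\in\partial U_j$, then some coordinate $x_i$ is congruent modulo $1$ to
an endpoint of the $i$th side of $U_j$.  By general position, a given $i$
serves for at most one $j$.  So there are at most $d$ such indices $j$.

If $a_j\in U_j$, then $a_j+T\subset W_j$.  This class therefore contains
neither $x$ nor any $a_{j'}$ with $j'>j$.  Since $x+\Z^d$ consists of $m$
classes modulo $T$, there are at most $m-1$ such indices $j$.

Thus $K$ has at most $m+d-1<n$ points in $x+\Z^d$, and it misses one of the
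$n$ disjoint classes $x+t+P$, $t\in S$.
\end{proof}

\begin{lemma}[Extension]\label{lem:extension}
Let $C$ be a compact set of diameter less than $1/2$.  Every admissible list
can be extended to an admissible list, of length $r'$ say, with
$C\subset W_{r'}$.
\end{lemma}

\begin{proof}
The set $K+P$ is closed.  By Lemma~\ref{lem:free}, every
$x\in C\setminus W_r$ therefore lies in a box $U$ such that
\begin{equation}\label{eq:avoid}
 (\overline U+t)\cap(K+P)=\varnothing\qquad\text{for some }t\in S.
\end{equation}
Finitely many of these boxes cover the compact set $C\setminus W_r$.  Enlarge
them slightly, keeping~\eqref{eq:avoid}, so that together with the old boxes
they are in general position.  Append them to the list in any order, each
with its vector $t$.

The old sets $A_j$ do not change.  By~\eqref{eq:avoid}, no new point of $K$ is
congruent modulo $P$ to an old one.  Suppose that two new points $a+t$ and
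$a'+t'$ are congruent modulo $P$, where $a,a'$ lie in the closures of new
boxes and $t,t'\in S$.  Then $a-a'\in\Z^d$.  Both boxes meet $C$, so
$\norm{a-a'}_\infty<\frac14+\frac12+\frac14$, and hence $a=a'$.  Now
$t\equiv t'$ modulo $P$, so $t=t'$.  Thus the enlarged set packs with $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric},
\textup{(b)}$\Rightarrow$\textup{(a)}, when $T+P$ is discrete]
Cover a fundamental parallelepiped of $T$ by finitely many compact sets of
diameter less than $1/2$.  Starting from the empty list, apply
Lemma~\ref{lem:extension} to each of them in turn.  The final list is
admissible and has $W_r=\R^d$.  By~\eqref{eq:covered}, its set $K$ covers with
$T$, and Lemma~\ref{lem:compact} applies.
\end{proof}

\section{Sufficiency for incommensurable lattices}\label{sec:incommensurable}

Volume counting shows that $N$ covering sets fit inside the union of $M$
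packing sets, for some $N>M$.  We keep a fraction $1/N$ of each covering set,
cut out by a character of $\R^d/T$.  A nearly equal character of $\R^d/P$ then
separates the contributions of the $M$ packing sets.

\begin{proof}[Proof of Theorem~\ref{thm:geometric},
\textup{(b)}$\Rightarrow$\textup{(a)}, when $T+P$ is not discrete]
\leavevmode

\smallskip
\noindent\textbf{Step 1: counting.}
Choose $a>1>b>0$ with $a^d\covol(T)<b^d\covol(P)$, and let $\Pi_T,\Pi_P$ be
closed fundamental parallelepipeds of $T$ and $P$.  The sets $\Pi_T+at$,
$t\in T$, are pairwise disjoint, and each covers with $T$.  Let
$A_1,\dots,A_N$ be those contained in $B_r$.  The sets $b(\Pi_P+p)$, $p\in P$,
have union $\R^d$, and each packs with $P$.  Let $C_1,\dots,C_M$ be those that
meet $B_r$.  As $r\to\infty$,
\[
 N\sim\frac{|B_r|}{a^d\covol(T)},\qquad M\sim\frac{|B_r|}{b^d\covol(P)}.
\]
Fix $r$ so that $N>M$.

For fixed $i$, the compact sets $A_j\cap C_i$ are pairwise disjoint modulo
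$P$.  Hence there is $\eps>0$ such that, for all $i$,
\begin{equation}\label{eq:separated}
 \dist(x-x',P)\ge2\eps\qquad
 \text{if }x\in A_j\cap C_i,\ x'\in A_{j'}\cap C_i,\ j\ne j'.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the translations.}
Let $D=\{t\in T:\dist(t,P)<\eps\}$.  The image of $T$ in the torus $\R^d/P$ is
totally bounded, so $T=D+E$ for a finite set $E\subset T$.  Therefore $D$
meets every open ball of some radius $\rho$.  By
Lemma~\ref{lem:elementary}(i), there are $\xi\in T^*$ and $\eta\in P^*$ such
that $\zeta=\eta-\xi$ is nonzero and $\kappa=(r+\rho)|\zeta|$ satisfies
\begin{equation}\label{eq:margin}
 \frac1N+2\kappa<\frac1M.
\end{equation}
By Lemma~\ref{lem:elementary}(ii), there are $t_{ij}\in D$ with
$|\zeta\cdot t_{ij}-(i/M-j/N)|\le\rho|\zeta|$.  Define
\[
 K_{ij}=\Bigl\{x\in A_j\cap C_i:\
   \xi\cdot x\in\Bigl[\frac jN,\frac{j+1}N\Bigr]+\Z\Bigr\},
 \qquad
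 K=\bigcup_{i=1}^M\bigcup_{j=1}^N(K_{ij}+t_{ij}).
\]
The set $K$ is compact.

\smallskip
\noindent\textbf{Step 3: $K$ covers with $T$.}
Given $y$, choose $j$ with $\xi\cdot y\in[j/N,(j+1)/N]+\Z$, and then
$x\in A_j\cap(y+T)$.  Since $\xi\cdot x\equiv\xi\cdot y$ modulo $1$ and $x$
lies in some $C_i$, we have $x\in K_{ij}$.  Hence $y\in K+T$.

\smallskip
\noindent\textbf{Step 4: $K$ packs with $P$.}
For $x\in K_{ij}$ we have $|x|<r$ and $\xi\cdot t_{ij}\in\Z$, so
\[
 \eta\cdot(x+t_{ij})
 =\xi\cdot x+\zeta\cdot x+\zeta\cdot t_{ij}+\xi\cdot t_{ij}
 \in\Bigl[\frac iM-\kappa,\ \frac iM+\frac1N+\kappa\Bigr]+\Z.
\]
By~\eqref{eq:margin}, these $M$ arcs are pairwise disjoint modulo $1$.
Suppose that $x+t_{ij}\equiv x'+t_{i'j'}$ modulo $P$, with $x\in K_{ij}$ and
$x'\in K_{i'j'}$.  Since $\eta\in P^*$, we get $i=i'$.  Since
$t_{ij},t_{ij'}\in D$, we have $\dist(x-x',P)<2\eps$, and
\eqref{eq:separated} gives $j=j'$.  Finally $x=x'$, because $C_i$ packs with
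$P$.  Lemma~\ref{lem:compact} completes the proof.
\end{proof}

\section{Necessity in the tiling--$\varepsilon$-packing theorem}
\label{sec:necessity}

Lebesgue's covering theorem~\cite[Chapter~IV]{HuW} states that if a cube in
$\R^d$ is covered by finitely many closed sets, none of which meets two
opposite faces, then some point lies in $d+1$ of them.

\begin{proof}[Proof of Theorem~\ref{thm:geometric},
\textup{(a)}$\Rightarrow$\textup{(b)}]
Let $K$ be as in Lemma~\ref{lem:compact}, and let $\eps>0$ be so small that
$K+B_\eps$ packs with $P$.  The set $(K+B_\eps)\setminus K$ is open and
nonempty, so
\[
 \covol(T)\le|K|<|K+B_\eps|\le\covol(P).
\]
Now let $H=T+P$ be discrete, with $m=[H:T]$ and $n=[H:P]$.  Apply Lebesgue's
theorem to the translates $K+t$, $t\in T$, that meet a cube whose side exceeds
the diameter of $K$.  It gives a point $x$ such that $K$ contains $d+1$ points
of $x+T$.  The set $K$ also meets each of the other $m-1$ classes modulo $T$
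in $x+H$.  So $K$ has at least $m+d$ points in $x+H$.  They are pairwise
incongruent modulo $P$, whence $m+d\le n$.
\end{proof}

\part{Schwartz-class Gabor windows}

\section{Gabor systems, duality, and strict density}\label{sec:prelim}

\subsection{Standard facts}

The operator $\pi(z)\pi(w)$ is a unimodular multiple of $\pi(z+w)$, and
\begin{equation}\label{eq:commute}
 \pi(z)\pi(w)=e(\sigma(w,z))\,\pi(w)\pi(z).
\end{equation}
One has $\Lambda^{\circ\circ}=\Lambda$ and
$\covol(\Lambda^\circ)=\covol(\Lambda)^{-1}$.  For a finitely supported or
summable sequence $c$ on a lattice $\Gamma\subset\R^{2d}$ we write
\[
 \pi(c)=\sum_{\gamma\in\Gamma}c_\gamma\pi(\gamma).
\]
The system $\G(g,\Gamma)$ is a \emph{Riesz sequence} if $\norm{\pi(c)g}_2^2$
lies between two fixed positive multiples of $\norm c_2^2$.  We use the
following classical results.

\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
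\item\label{G:duality} \emph{Duality and density}
\cite{Janssen,RS,GKo,Bekka}.  For $g\in S_0$, the system $\G(g,\Lambda)$ is a
frame if and only if $\G(g,\Lambda^\circ)$ is a Riesz sequence.  If it is a
frame, then $\covol(\Lambda)\le1$.

\item\label{G:decay} \emph{Decay} \cite[Chapters~11--12]{Gro}.  The spaces
$\Sclass$ and $S_0$ are invariant under every $\pi(z)$.  For $g\in S_0$, the
suprema of $|\ip g{\pi(z)g}|$ over the cubes $\mu+[0,1]^{2d}$,
$\mu\in\Z^{2d}$, are summable.  The map $g\mapsto\ip g{\pi(\cdot)g}$ is
continuous from $\Sclass(\R^d)$ to $\Sclass(\R^{2d})$.

\item\label{G:meta} \emph{Metaplectic covariance}
\cite[Chapters~9 and~12]{Gro}.  For every linear map $\Psi$ of $\R^{2d}$ that
preserves $\sigma$, there is a unitary operator that maps each of $\Sclass$
and $S_0$ onto itself and conjugates each $\pi(z)$ to a unimodular multiple of
$\pi(\Psi z)$.

\item\label{G:zak} \emph{The Zak transform} \cite[Chapter~8]{Gro}.  The map
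$Zf(x,\omega)=\sum_{k\in\Z^d}f(x-k)e(k\cdot\omega)$ is unitary from
$L^2(\R^d)$ onto $L^2([0,1]^{2d})$, and $Zf$ is continuous if $f\in S_0$.  It
satisfies $Z(\pi(y,\eta)f)(x,\omega)=e(\eta\cdot x)Zf(x-y,\omega-\eta)$ and
\begin{equation}\label{eq:quasi}
 Zf(x+k,\omega+l)=e(k\cdot\omega)Zf(x,\omega),\qquad k,l\in\Z^d.
\end{equation}
\end{enumerate}

Schur's test applied to the Gram matrix gives
\begin{equation}\label{eq:schur}
 \norm{\pi(c)g}_2^2\le\norm c_2^2\sum_{\gamma\in\Gamma}|\ip g{\pi(\gamma)g}|.
\end{equation}
By \ref{G:decay}, upper Riesz bounds are therefore automatic for $g\in S_0$.

\subsection{Strict density}

\begin{proposition}[Feichtinger--Kaiblinger~\cite{FK}]\label{prop:strict}
If $g\in S_0$ and $\G(g,\Lambda)$ is a frame, then $\covol(\Lambda)<1$.
\end{proposition}

\begin{proof}
Let $\Gamma=\Lambda^\circ$, and let $A>0$ be a lower Riesz bound of
$\G(g,\Gamma)$.  Let $E$ be the intersection of $\Gamma$ with a large ball,
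and put $w(\gamma)=\#(E\cap(E+\gamma))/\#E$.  As the ball grows, $w\to1$
pointwise.  By \ref{G:decay}, we can therefore fix $E$ so that
\[
 \sum_{\gamma\in\Gamma}(1-w(\gamma))\,|\ip g{\pi(s\gamma)g}|\le A/4
 \qquad\text{for all }s\in[\tfrac12,1].
\]
By continuity there is $s\in[\frac12,1)$ for which the finite family
$(\pi(s\gamma)g)_{\gamma\in E}$ has lower Riesz bound $A/2$.  The same bound
holds for every translate $E+y$, $y\in\Gamma$.  For finitely supported $c$,
averaging over these translates and applying Schur's test gives
\begin{align*}
 \frac A2\norm c_2^2
 &\le\frac1{\#E}\sum_{y\in\Gamma}
   \Bigl\lVert\sum_{\gamma\in E+y}c_\gamma\pi(s\gamma)g\Bigr\rVert_2^2
  =\sum_{\gamma,\gamma'}w(\gamma-\gamma')\,c_\gamma\overline{c_{\gamma'}}\,
   \ip{\pi(s\gamma)g}{\pi(s\gamma')g}\\
 &\le\Bigl\lVert\sum_\gamma c_\gamma\pi(s\gamma)g\Bigr\rVert_2^2
   +\frac A4\norm c_2^2 .
\end{align*}
So $\G(g,s\Gamma)$ is a Riesz sequence.  By \ref{G:duality},
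$\G(g,s^{-1}\Lambda)$ is a frame and $\covol(\Lambda)\le s^{2d}<1$.
\end{proof}

\subsection{From sets to windows}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Take $\Omega$ and $\eps$ from Theorem~\ref{thm:geometric}.  Choose a
nonnegative $\psi\in C_c^\infty(\Omega+B_\eps)$ that is positive on
$\overline\Omega$, and put
\[
 g(x)=\psi(x)\Bigl(\covol(P)\sum_{t\in T}\psi(x-t)^2\Bigr)^{-1/2}.
\]
The sum is smooth and positive, so $g\in C_c^\infty$.  The support of $g$
packs with $P$.  Hence Parseval's identity on $\R^d/P$ gives, for $t\in T$,
\[
 \sum_{\eta\in P^*}|\ip f{\pi(t,\eta)g}|^2
 =\covol(P)\int_{\R^d}|f(x)|^2g(x-t)^2\,dx.
\]
The sum over $t\in T$ equals $\norm f_2^2$.
\end{proof}

\section{Symplectically rational lattices}\label{sec:rational}

\subsection{The diagonal model and existence}

Let $\Lambda$ be symplectically rational.  By Lemma~\ref{lem:elementary}(i),
$\sigma$ takes rational values on $\Lambda\times\Lambda$.  The skew Smith
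normal form~\cite[Theorem~IV.1]{Newman} then provides a basis
$u_1,\dots,u_d,v_1,\dots,v_d$ of $\Lambda$ with
\[
 \sigma(u_i,u_j)=\sigma(v_i,v_j)=0,\qquad
 \sigma(u_i,v_j)=\delta_{ij}\,b_i/a_i,
\]
where $a_i,b_i$ are coprime positive integers.  So a linear map preserving
$\sigma$ carries $\Lambda$ to
\begin{equation}\label{eq:diagonal}
 T\times\Z^d,\qquad T=\prod_{i=1}^d\frac{b_i}{a_i}\Z.
\end{equation}
Such maps preserve covolumes and adjoints.  By \ref{G:meta}, we may assume
that $\Lambda$ is the lattice~\eqref{eq:diagonal}.

Put $n=\prod a_i$ and $m=\prod b_i$.  We have
$\Lambda^\circ=\Z^d\times T^*$,
$\Lambda\cap\Lambda^\circ=\prod b_i\Z\times\prod a_i\Z$, and
$T+\Z^d=\prod a_i^{-1}\Z$.  Therefore
\[
 \nu(\Lambda)=n=[T+\Z^d:\Z^d],\qquad
 \nu(\Lambda^\circ)=m=[T+\Z^d:T],\qquad
 \covol(\Lambda)=m/n.
\]
Thus \eqref{eq:SG} for $\Lambda$ and \eqref{eq:TeP} for $(T,\Z^d)$ both say
that $n\ge m+d$.  If this holds, Corollary~\ref{cor:compact} provides a
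Schwartz window.

\subsection{Necessity of the gap}

\begin{proposition}\label{prop:gap}
If $\Lambda$ is the lattice~\eqref{eq:diagonal}, $g\in S_0$, and
$\G(g,\Lambda)$ is a frame, then $n\ge m+d$.
\end{proposition}

\begin{proof}
\textbf{Step 1: an everywhere injective matrix.}
The subgroup $\Lambda_1=(\prod b_i\Z)\times\Z^d$ lies in $\Z^{2d}$ and has
index $n$ in $\Lambda$.  Let $\lambda_1,\dots,\lambda_n$ represent its cosets.
Let $s_1,\dots,s_m$ be the points $(0,(j_1/b_1,\dots,j_d/b_d))$ with integers
$0\le j_i<b_i$.  They are distinct modulo $\Z^{2d}$, and each $\pi(s_r)$
commutes with $\pi(\Lambda_1)$.  Define the $n\times m$ matrix
\[
 X(z)_{l,r}=Z\bigl(\pi(s_r)^*\pi(\lambda_l)g\bigr)(z),\qquad z\in\R^{2d}.
\]
Its entries are continuous and satisfy~\eqref{eq:quasi}.  We claim that $X(z)$
is injective for every $z$.

Suppose that $X(z_0)c=0$ for a unit vector $c\in\C^m$.  Then the functions
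$g_l=\sum_rc_r\pi(s_r)^*\pi(\lambda_l)g$ satisfy $Zg_l(z_0)=0$.  Take $\psi$
with $\norm\psi_2=1$ and $Z\psi$ supported in $z_0+B_\eps+\Z^{2d}$, and put
$f=\sum_r\overline{c_r}\,\pi(s_r)\psi$.  For small $\eps$ the summands have
Zak transforms with disjoint supports, so $\norm f_2=1$.  For
$\mu\in\Lambda_1$ we have
$\ip f{\pi(\mu)\pi(\lambda_l)g}=\ip\psi{\pi(\mu)g_l}$.  By \ref{G:zak} and
Parseval's identity,
\[
 \sum_{\lambda\in\Lambda}|\ip f{\pi(\lambda)g}|^2
 \le\sum_{l=1}^n\sum_{\mu\in\Z^{2d}}|\ip\psi{\pi(\mu)g_l}|^2
 =\int_{[0,1]^{2d}}|Z\psi|^2\sum_{l=1}^n|Zg_l|^2 .
\]
The right side tends to $0$ with $\eps$, contradicting the lower frame bound.

\smallskip
\noindent\textbf{Step 2: Chern classes.}
We use the standard properties of Chern classes
in~\cite[Section~14 and Appendix~C]{MS}.  Continuous functions
satisfying~\eqref{eq:quasi} are the sections of a line bundle $\mathcal L$
over $\R^{2d}/\Z^{2d}$.  The operator
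$\nabla=\mathrm d-2\pi i\sum_jx_j\,\mathrm d\omega_j$
preserves~\eqref{eq:quasi}, so it is a connection on $\mathcal L$.  Its
curvature shows that $\alpha=c_1(\mathcal L)$ is represented, up to sign, by
$\sum_j\mathrm dx_j\wedge\mathrm d\omega_j$.  The $d$th power of this form is
a volume form, so $\alpha^d\ne0$ in real cohomology.

By Step~1, $X$ embeds $(\mathcal L^*)^{\oplus m}$ in the trivial bundle of
rank $n$.  The orthogonal complement $Q$ has rank $n-m$.  By the Whitney
formula its total Chern class is $(1-\alpha)^{-m}$, so
\[
 c_d(Q)=\binom{m+d-1}{d}\alpha^d\ne0.
\]
Chern classes vanish above the rank, and therefore $n-m\ge d$.
\end{proof}

\section{Symplectically irrational lattices}\label{sec:irrational}

Let $\Lambda$ be symplectically irrational with $\covol(\Lambda)<1$, and put
$\Gamma=\Lambda^\circ$.  By \ref{G:duality}, it suffices to find
$g\in\Sclass$ such that $\G(g,\Gamma)$ is a Riesz sequence.  The construction
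parallels Section~\ref{sec:incommensurable}.  Volume counting again gives two
integers $N>M$, and two nearly equal time--frequency shifts play the role of
the two characters.

\subsection{Counting}

\begin{lemma}\label{lem:many}
There are integers $k\ge2$ and $N>M=k^{2d}$, and functions
$f_1,\dots,f_N\in\Sclass$, such that with $\Delta=k\Gamma$,
\begin{equation}\label{eq:many}
 \Bigl\lVert\sum_{j=1}^N\pi(c_j)f_j\Bigr\rVert_2^2
 \ge\frac12\sum_{j=1}^N\norm{c_j}_2^2
 \qquad\text{for all }c_1,\dots,c_N\in\ell^1(\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Choose $a>1$ with $a^{2d}<\covol(\Gamma)$.  Since $1/a<a$, there is a real
$h\in C_c^\infty((0,a)^d)$ with $\sum_{l\in\Z^d}h(x-l/a)^2=a^d$ for all $x$.
The system $\G(h,a\Z^{2d})$ is orthonormal.  Indeed, distinct time shifts have
disjoint supports, and periodization gives
$\int h(x)^2e(al\cdot x)\,dx=\delta_{l,0}$ for $l\in\Z^d$.

By \ref{G:decay}, there is $\rho\ge1$ such that
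$\sum_{z\in Y,\,|z|\ge\rho}|\ip h{\pi(z)h}|\le\frac12$ for every set
$Y\subset\R^{2d}$ whose points are at mutual distance at least $1$.  Let $\Pi$
be a half-open fundamental parallelepiped of $\Gamma$, and let $z_1,\dots,z_N$
be the points $z\in a\Z^{2d}$ with $z+B_\rho\subset k\Pi$.  As $k\to\infty$,
$N/k^{2d}\to\covol(\Gamma)/a^{2d}>1$.  Fix $k\ge2$ with $N>k^{2d}$, and put
$f_j=\pi(z_j)h$.

The points $\delta+z_j$, $\delta\in\Delta$, are at mutual distance at least
$1$.  Two of them with the same $\delta$ give orthogonal vectors
$\pi(\delta)f_j$, and two with different $\delta$ are at least $\rho$ apart.
So the Gram matrix of these unit vectors differs from the identity by a
Hermitian matrix whose absolute row sums are at most $\frac12$.  This
proves~\eqref{eq:many}.
\end{proof}

\subsection{The window}

Fix $\kappa>0$ with $\frac1{2N}+\kappa<\frac1{2M}-\kappa$.  Fix also a smooth,
real, $1$-periodic function $\varphi$ with
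\[
 \varphi(s)=1\ \text{ if }\dist(s,\Z)\le\tfrac1{2N}+\kappa,
 \qquad
 \varphi(s)=0\ \text{ if }\dist(s,\Z)\ge\tfrac1{2M}-\kappa,
\]
and write $\varphi_\theta(s)=\varphi(s+\theta)$.  For a unitary operator $u$,
let
\[
 \varphi[u]=\sum_{l\in\Z}\widehat\varphi(l)u^l.
\]
This is the functional calculus of $u$, with the circle parametrized by
$e(s)$.  If $u$ is a unimodular multiple of $\pi(w)$, then
\eqref{eq:commute} gives
\begin{equation}\label{eq:rotate}
 \pi(z)\,\varphi[u]=\varphi_{\sigma(w,z)}[u]\,\pi(z).
\end{equation}
In this case $\varphi[u]$ also preserves $\Sclass$, because $\widehat\varphi$
decays rapidly and each Schwartz seminorm of $u^lf$ grows polynomially in $l$.

No positive multiple of $\Lambda$ lies in $\Gamma$, hence none lies in
$\Delta$.  By Lemma~\ref{lem:elementary}(i), we can choose
$\lambda_0\in\Lambda$ and $\delta_0\in\Delta$ such that
\[
 \zeta=\lambda_0-\delta_0
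\]
is nonzero and as short as we wish.  How short it must be will depend only on
the data fixed so far.  Since $\sigma(\Lambda,\Delta)\subset\Z$,
\[
 \sigma(\delta_0,\delta)\equiv-\sigma(\zeta,\delta)\quad(\delta\in\Delta),
 \qquad
 \sigma(\lambda_0,\lambda)\equiv\sigma(\zeta,\lambda)\quad(\lambda\in\Lambda)
 \pmod 1.
\]
The functional $\sigma(\zeta,\cdot)$ has norm $|\zeta|$.  For short $\zeta$,
Lemma~\ref{lem:elementary}(ii) therefore allows two choices.
\begin{itemize}
\item Choose $\delta_1,\dots,\delta_N\in\Delta$ so that
$\theta_j=\sigma(\delta_0,\delta_j)$ is within $\kappa$ of $j/N$ modulo $1$.
\item Choose representatives $w_1,\dots,w_M$ of $\Delta^\circ/\Lambda$, where
$\Delta^\circ=k^{-1}\Lambda$, so that $\tau_i=\sigma(\lambda_0,w_i)$ is within
$\kappa$ of $i/M$ modulo $1$.  To do so, start from any representatives and
add suitable elements of $\Lambda$.
\end{itemize}
By the choice of $\varphi$, the first family of translates covers the circle
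and the second is disjoint:
\begin{equation}\label{eq:arcs}
 \sum_{j=1}^N\varphi_{\theta_j}^2\ge1,
 \qquad
 \varphi_{\tau_i}\varphi_{\tau_{i'}}=0\quad(i\ne i').
\end{equation}
With $u=\pi(\lambda_0)$, define the Schwartz functions
\begin{equation}\label{eq:window}
 F=\varphi[u]\sum_{j=1}^N\pi(\delta_j)f_j,
 \qquad
 g=\sum_{i=1}^M\pi(w_i)F.
\end{equation}

\subsection{The lower bound}

The covering property in~\eqref{eq:arcs} gives a Riesz sequence on $\Delta$,
and the disjointness lifts it to $\Gamma$.

\begin{lemma}\label{lem:sparse}
If $\zeta$ is short enough, then $\norm{\pi(c)F}_2\ge\frac12\norm c_2$ for all
$c\in\ell^1(\Delta)$.
\end{lemma}

\begin{proof}
The operator $v=u\pi(\zeta)^{-1}$ is a unimodular multiple of $\pi(\delta_0)$.
Since $u$ commutes with $\pi(\Delta)$, it commutes with $v$ and with each
$\pi(\delta_j)$.  Hence $u^l=v^l\pi(\zeta)^l$ and
$F=\sum_j\pi(\delta_j)\varphi[u]f_j$.  We compare $F$ with
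\[
 F'=\sum_{j=1}^N\pi(\delta_j)\,\varphi[v]f_j.
\]

Multiplying $\pi(c)$ on the right by a unimodular multiple of $\pi(\delta)$,
$\delta\in\Delta$, shifts the coefficients and changes their phases.  So there
are unitaries $R,R_1,\dots,R_N$ of $\ell^2(\Delta)$, each also an isometry of
$\ell^1(\Delta)$ onto itself, with $\pi(c)v=\pi(Rc)$ and
$\pi(c)\pi(\delta_j)=\pi(R_jc)$.  By~\eqref{eq:rotate},
\[
 \pi(c)F'=\sum_j\pi(c)\,\varphi_{\theta_j}[v]\,\pi(\delta_j)f_j
 =\sum_j\pi\bigl(R_j\,\varphi_{\theta_j}[R]\,c\bigr)f_j.
\]
Now \eqref{eq:many}, \eqref{eq:arcs}, and the functional calculus of $R$ give
\begin{equation}\label{eq:Fprime}
 \norm{\pi(c)F'}_2^2
 \ge\frac12\sum_j\norm{\varphi_{\theta_j}[R]\,c}_2^2
 \ge\frac12\norm c_2^2.
\end{equation}

For $f\in\Sclass$ let
$\norm f_\Delta=\sup\{\norm{\pi(c)f}_2:c\in\ell^1(\Delta),\ \norm c_2\le1\}$.
This norm is invariant under all $\pi(z)$ by~\eqref{eq:commute}.  It is
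continuous on $\Sclass$ by~\eqref{eq:schur} and \ref{G:decay}.  Since
$u^l-v^l=v^l(\pi(\zeta)^l-I)$,
\[
 \norm{F-F'}_\Delta
 \le\sum_{j=1}^N\sum_{l\in\Z}|\widehat\varphi(l)|\,
   \norm{\pi(\zeta)^lf_j-f_j}_\Delta.
\]
The right side does not involve the vectors $\delta_j$.  Each term tends to
$0$ as $\zeta\to0$ and is at most $2|\widehat\varphi(l)|\norm{f_j}_\Delta$.  By
dominated convergence, $\norm{F-F'}_\Delta\le\frac15$ for short $\zeta$.  The
lemma follows from~\eqref{eq:Fprime}, since $2^{-1/2}-\frac15>\frac12$.
\end{proof}

\begin{proposition}\label{prop:irrational}
If $\zeta$ is short enough, then the window $g$ in~\eqref{eq:window} generates
a frame $\G(g,\Lambda)$.
\end{proposition}

\begin{proof}
Let $c$ be finitely supported on $\Gamma$.  The operator $\pi(c)$ commutes
with $u$.  By~\eqref{eq:rotate}, the vector $\pi(c)\pi(w_i)F$ therefore lies
in the range of $\varphi_{\tau_i}[u]$.  These $M$ ranges are mutually
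orthogonal by~\eqref{eq:arcs}.  Using~\eqref{eq:commute}, we obtain
\[
 \norm{\pi(c)g}_2^2
 =\sum_{i=1}^M\norm{\pi(c)\pi(w_i)F}_2^2
 =\sum_{i=1}^M\Bigl\lVert\sum_{\gamma\in\Gamma}
    e(\sigma(w_i,\gamma))\,c_\gamma\pi(\gamma)F\Bigr\rVert_2^2 .
\]
The functions $\gamma\mapsto e(\sigma(w_i,\gamma))$ are the $M$ distinct
characters of $\Gamma/\Delta$.  By their orthogonality,
\[
 \norm{\pi(c)g}_2^2
 =M\sum_{Y\in\Gamma/\Delta}
   \Bigl\lVert\sum_{\gamma\in Y}c_\gamma\pi(\gamma)F\Bigr\rVert_2^2
 \ge\frac M4\norm c_2^2 .
\]
In the last step we factored one unitary $\pi(\gamma_0)$, $\gamma_0\in Y$, out
of each inner sum and applied Lemma~\ref{lem:sparse}.  So $\G(g,\Gamma)$ is a
Riesz sequence, and $\G(g,\Lambda)$ is a frame by \ref{G:duality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gabor}]
The implication (a)$\Rightarrow$(b) holds because $\Sclass\subset S_0$.  The
implication (b)$\Rightarrow$(c) follows from Proposition~\ref{prop:strict}
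and, for rational lattices, from Proposition~\ref{prop:gap} after the
reduction to~\eqref{eq:diagonal}.  The implication (c)$\Rightarrow$(a) was
proved at the start of Section~\ref{sec:rational} for rational lattices, and
it is Proposition~\ref{prop:irrational} for irrational ones.
\end{proof}

\end{document}
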